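\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\ssec}{\subsection}
\newcommand{\sssec}{\subsubsection}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem*{uncor}{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[subsubsection]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Fl}{\mathbb{F}_\ell}
\newcommand{\Zl}{\mathbb{Z}_\ell}
\newcommand{\Ql}{\mathbb{Q}_\ell}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
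\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\tQ}{\widetilde{Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\dimtot}{dimtot}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\title{The Deligne--Milnor formula via Kummer sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Deligne--Milnor formula within classical \'etale cohomology: both sides are read off from the determinant of inertia on the nearby cycles of a Kummer sheaf. The same argument proves the generalized Bloch conductor formula for hypersurfaces and in pure characteristic.
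\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Deligne--Milnor formula expresses the total dimension of the vanishing cycles at an isolated singularity in terms of differential forms. In this paper we deduce it from two computations of a single determinant.

\ssec{Overview}

\sssec{}
The formula was conjectured in \cite[XVI]{sga7} and proved by Beraldo--Pippi in \cite{bp24}. They obtain it as a case of the generalized Bloch conductor formula, which they establish for hypersurfaces and in pure characteristic. Their proof goes through dg-categories of singularities, a Morita equivalence between monoidal dg-categories, and $\ell$-adic realizations of dg-categories. It builds on \cite{tv,bp22,bp23}.

\sssec{}
We reprove these three results using only constructible sheaves. The deepest inputs are absolute purity and the compatibility of nearby cycles with products and duality. The only case of the formula that we assume is Deligne's case of an ordinary quadratic point, which fixes a universal constant.

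\ssec{Notation}

\sssec{}
Let $A$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $K$ and algebraically closed residue field $k$. Put $S=\Spec A$, with closed point $s$ and generic point $\eta$. Let $I=\Gal(\overline K/K)$, where $\overline K$ is a separable closure. We fix a prime $\ell$ invertible in $A$ and a generator of $\Zl(1)$. Tate twists are therefore omitted, and the action of $I$ on the $\ell$-power roots of $\pi$ is a surjection $t:I\to\Zl$.

\sssec{}\label{hyp}
Throughout, $X$ is a regular flat separated $S$-scheme of finite type and pure relative dimension $n$. We assume that $X_\eta$ is smooth and that the locus $Z\subseteq X_s$ where $X\to S$ is not smooth is proper over $k$. Set
$$
\Phi_X:=\RG\bigl(Z,\Phi(\Ql)\bigr),\qquad \dimtot\Phi_X:=\sum_m(-1)^m\bigl(\dim H^m(\Phi_X)+\Sw H^m(\Phi_X)\bigr),
$$
where $\Phi$ is the functor of vanishing cycles and $\Sw$ is the Swan conductor. We call $X$ a \emph{hypersurface} if it is a Cartier divisor in a smooth separated $S$-scheme $P$, and a \emph{principal} hypersurface if this divisor is cut out by a function.

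\ssec{The Deligne--Milnor and Bloch formulas}

\sssec{}
When $Z$ is a single point $x$, the \emph{Deligne--Milnor formula} reads
\begin{equation}\label{DM}
\operatorname{length}\,\underline{\mathrm{Ext}}^1(\Omega^1_{X/S},\cO_X)_x=(-1)^n\dimtot\Phi_X .
\end{equation}

\sssec{}
In general, let $\mu(X)$ be the degree of Bloch's localized Chern class $c^{X}_{n+1,Z}(\Omega^1_{X/S})\cap[X]\in \mathrm{CH}_0(Z)$, see \cite{bloch}. Bloch's intersection number is $\Bl(X/S)=(-1)^{n+1}\mu(X)$. The \emph{generalized Bloch conductor formula}, proposed in \cite{org}, is the equality $\Bl(X/S)=-\dimtot\Phi_X$, that is,
\begin{equation}\label{BCF}
\mu(X)=(-1)^n\dimtot\Phi_X .
\end{equation}

\begin{rmk}
Besides \cite{bp24}, the main earlier results are these:
\begin{itemize}
\item Deligne proved \eqref{DM} for $n=0$, for ordinary quadratic points and in pure characteristic \cite[XVI]{sga7};
\item for proper $X$, formula \eqref{BCF} is due to Bloch if $n=1$ \cite{bloch}, and to Kato--Saito if $(X_s)_{\mathrm{red}}$ has normal crossings \cite{ks};
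\item Saito proved \eqref{BCF} for projective $X$ in pure characteristic \cite{saito21};
\item Orgogozo showed that \eqref{BCF} for all proper $X$ implies \eqref{DM} \cite{org};
\item starting from \cite{bp24}, Beraldo--Pippi have since proved \eqref{BCF} for every $X$ \cite{bp25}.
\end{itemize}
\end{rmk}

\ssec{One determinant, computed twice}

\sssec{}
Let $X=\{f=0\}\subseteq P$ be a principal hypersurface. The $\ell$-power roots of $f$ define a local system of rank one over $\Zl[[T]]$ on $P\smallsetminus X$, with monodromy $1+T$ around $X$. Extend it by zero and take the cohomology of its nearby cycles along $Z$. The result is a deformation of $\Phi_X[-1]$ with parameter $T$. An element $\sigma\in I$ acts on it with a determinant
$$
D_X(\sigma)\in\Zl[[T]]^\times .
$$
The precise definition is in Section \ref{ssec:twist}, and in Section \ref{ssec:linebundle} for non-principal hypersurfaces.

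\begin{mainthm}\label{thmA}
Let $X$ be a hypersurface.
\begin{enumerate}
\item For all $\sigma$ in some open subgroup of $I$,
$$D_X(\sigma)\equiv(1+T)^{-t(\sigma)\dimtot\Phi_X}\pmod \ell .$$
\item For each finite quotient $\Lambda$ of $\Zl[[T]]$ there is $\alpha\in\Lambda$, depending only on $S$, $n$ and $\Lambda$, such that for all $\sigma\in I$
$$(1+T)\,\frac{d}{dT}\log D_X(\sigma)=\alpha\, t(\sigma)\,\mu(X)\quad\text{in }\Lambda .$$
\end{enumerate}
\end{mainthm}

\sssec{}
Part (1) is a computation with discs when $X$ is the spectrum of the ring of integers of a Galois extension of $K$. The general case follows by transporting this computation along correspondences, which extend to the deformation because $X$ is regular. Part (2) is a trace formula and involves no ramification theory. Comparing the two parts gives the following results, which are Theorems B and C of \cite{bp24} and their corollary.

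\begin{mainthm}\label{thmB}
Formula \eqref{BCF} holds if $A$ contains a field.
\end{mainthm}

\begin{mainthm}\label{thmC}
Formula \eqref{BCF} holds if $X$ is a hypersurface.
\end{mainthm}

\begin{uncor}
Formula \eqref{DM} holds in every dimension and every characteristic.
\end{uncor}

\begin{rmk}
We neither use nor reprove the categorical formula \cite[Theorem A]{bp24}, which is an identity between classes attached to dg-categories. Nor do we treat the further cases of \eqref{BCF} obtained in \cite{bp25}.
\end{rmk}

\ssec{Relation with earlier work}

\sssec{}
From \cite{bp24} we borrow the idea of studying $X$ through its product with a large ramified extension of $S$. The pencil of Section \ref{ssec:pencil} was suggested by the comparison, at the end of that paper, of the two ways in which this product is a hypersurface.

\sssec{}
Theorem \ref{thmA}(1) is an arithmetic analogue of the description of local convolution with a Kummer sheaf over a field \cite{katzrls,arinkin,rojas}. The discs of Section \ref{ssec:trait} are those used by Abbes--Saito to define ramification groups \cite{as02}. Theorem \ref{thmA}(2) is akin to Saito's determinant formula for tame sheaves \cite{saito93}. Its proof follows the Lefschetz--Verdier pattern \cite[III]{sga5} and uses the logarithmic diagonal of \cite{ks,as07}. Families of Kummer sheaves over $\Zl[[T]]$ are studied in \cite{gl}.

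\ssec{Structure of the paper}

\begin{itemize}
\item Section \ref{sec:prelim} lists the results we quote and sets up the deformation and its correspondences.
\item Section \ref{sec:modl} proves Theorem \ref{thmA}(1) for principal hypersurfaces.
\item Section \ref{sec:der} proves Theorem \ref{thmA}(2) for principal hypersurfaces.
\item Section \ref{sec:end} deduces the Deligne--Milnor formula and Theorem \ref{thmB}. It then treats non-principal hypersurfaces, which those two results do not need.
\end{itemize}

\section{Preliminaries and notation}\label{sec:prelim}

From now until Section \ref{sec:end}, $X$ is a hypersurface in a smooth $S$-scheme $P$ of relative dimension $N:=n+1$.

\ssec{Conventions}

\sssec{}
A \emph{coefficient ring} is a finite local $\Zl[[T]]$-algebra $\Lambda$ with residue field $\Fl$. We write $q\in\Lambda^\times$ for the image of $1+T$. Complexes of $\Lambda$-sheaves are constructible and of finite Tor-dimension, and all functors are derived. The functors we use commute with change of coefficient ring. In particular they commute with \emph{reduction} $-\otimes_\Lambda\Fl$, which detects isomorphisms. Products of $S$-schemes are taken over $S$, and products of $k$-schemes over $k$. The inclusions of special and generic fibers are denoted $i_s$ and $j_\eta$.

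\sssec{}
Besides the base change and duality theorems, we use the following facts.
\begin{itemize}
\item \emph{Purity.} If $\iota$ is the inclusion of a regular divisor in a regular scheme, the class of the divisor gives an isomorphism $\Lambda\to\iota^!\Lambda[2]$ \cite[XVI, 3.1.1]{ilo}.
\item \emph{Nearby cycles.} The functor $\Psi$ preserves constructibility \cite[Th.\ finitude, 3.2]{sga4h} and satisfies $i_s^*j_{\eta*}=\RG(I,\Psi(-))$ \cite[XIII]{sga7}. It commutes with duality and with external tensor products \cite[4.2, 4.7]{illusie}.
\item \emph{K\"unneth.} Over $k$, external tensor products commute with $\RG$ and with $!$-pullbacks \cite[III, \S1]{sga5}.
\end{itemize}

\sssec{}
A finite $\Lambda$-module $V$ with a continuous action of $I$ has a slope decomposition $V=\bigoplus_{r\ge0}V^{(r)}$. It is exact in $V$ and commutes with change of coefficients. Over a field,
$$\dimtot V=\sum_r(1+r)\dim V^{(r)},$$
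see \cite[Chapter 1]{katzgkm}. The slope components of a perfect $\Zl$-complex are direct summands, hence perfect. So $\dimtot\Phi_X$ is unchanged if $\Ql$ is replaced by $\Fl$, and we make this replacement from now on.

\ssec{The number \texorpdfstring{$\mu(X)$}{mu(X)}}

\sssec{}
Let $f$ be the canonical section of $\cO(X)$. Its first jet $j^1f$ is a section of an extension of $\cO(X)$ by $\Omega^1_{P/S}(X)$. It lifts $f$, and on $X$ it is the section $df$ of $\Omega^1_{P/S}(X)|_X$. When $f$ is a function, $j^1f=(df,f)$. The zero set of $j^1f$ is $Z$, so pulling back the Thom class along $j^1f$ gives an Euler class $\eu(j^1f)\in H^{2N+2}_Z(P,\Lambda)$. The trace map of $P/S$ gives
$$\deg:H^{2N+2}_Z(P,\Lambda)\to H^2_s(S,\Lambda)=\Lambda .$$
The next lemma is standard.

\begin{lem}\label{lem:mu}
We have $\deg\eu(j^1f)=\mu(X)$ in $\Lambda$. If $Z$ is a point, $\mu(X)$ is the left-hand side of \eqref{DM}.
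\end{lem}

\begin{proof}
Let $b:X'\to X$ be the blow-up of the zero scheme of $df$, with exceptional divisor $D$. Then $df$ embeds $\cO(D)$ as a subbundle of $b^*\Omega^1_{P/S}(X)$, with a quotient $E$ of rank $n$. We check that all three numbers equal $\deg(c_n(E)\cap[D])$.

The derived pullback of $\Omega^1_{X/S}$ is an extension of $E(-X)$ by the complex $[\cO(-X)\to\cO(D-X)]$. The $i$-th localized Chern class of this complex sends $[X']$ to $c_1(\cO(X))^{i-1}\cap[D]$. By the Whitney formula, Bloch's class is the pushforward of
$$\sum_{i\geq1}c_{n+1-i}(E(-X))\,c_1(\cO(X))^{i-1}\cap[D]=c_n(E)\cap[D].$$

By multiplicativity of Thom classes, $\eu(j^1f)$ is the Gysin image of $\eu(df)\in H^{2N}_Z(X,\Lambda)$, and $b^*\eu(df)$ is the product of $c_n(E)$ with the class of $D$. Since $b$ is birational, the projection formula shows that $\eu(j^1f)$ is the cycle class of $b_*(c_n(E)\cap[D])$.

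If $Z$ is a point, the left-hand side of \eqref{DM} is the length of the zero scheme of $df$. This scheme is defined by a regular sequence. So $D$ is a $\bP^n$ over it and $E$ is the universal quotient bundle, whose top Chern class has degree $1$ on $\bP^n_k$.
\end{proof}

\ssec{Twisted vanishing cohomology}\label{ssec:twist}

Until Section \ref{ssec:linebundle}, hypersurfaces are principal and $f$ is a function.

\sssec{}
For an invertible function $h$, let $\cK(h)$ be the rank one $\Lambda$-local system obtained from the torsor of $\ell$-power roots of $h$ by the character $\Zl\to\Lambda^\times$, $1\mapsto q$. Our normalization is that $\cK(\pi)$ on $\eta$ is the character $\sigma\mapsto q^{t(\sigma)}$. The sheaf $\cK(h)$ is multiplicative in $h$ and is an iterated extension of constant sheaves $\Fl$.

\sssec{}
Let $j:P\smallsetminus X\to P$ be the inclusion and put
$$
\cF_X:=j_!\cK(f),\qquad \cF_X^\vee:=j_*\cK(f^{-1})[2N],\qquad M_X:=\RG(Z,\Psi\cF_X).
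$$
There is a pairing $\cF_X\otimes\cF_X^\vee=j_!\Lambda[2N]\to\Lambda[2N]$. As $\Psi$ commutes with duality and $Z$ is proper, it identifies the dual $M_X^\vee$ with $\RG_Z(P_s,\Psi\cF_X^\vee)$.

Since $\cF_X$ vanishes on $Z$, we also have $M_X=\RG(Z,\Phi\cF_X)$. The constant sheaf on $P$ has no vanishing cycles, so
\begin{equation}\label{eq:red}
M_X\otimes_\Lambda\Fl=\Phi_X[-1].
\end{equation}

\sssec{}\label{sssec:det}
The complex $M_X$ is perfect over $\Lambda$. It can be represented by a bounded complex of finite free $\Lambda$-modules with $I$-action: take a free resolution over the group ring of a suitable finite quotient of $I$, and truncate. The alternating determinants $\det(\sigma\mid M_X)\in\Lambda^\times$ are compatible with change of $\Lambda$. Hence they come from one element $D_X(\sigma)\in\Zl[[T]]^\times$.

\ssec{Correspondences}\label{ssec:corr}

\sssec{}
Let $P'$ be another smooth $S$-scheme, and let $Z'\subseteq P'_s$ be closed and proper over $k$. Write $\zeta$, $\zeta'$ for the inclusions of $Z$, $Z'$ in the special fibers, and put $Q=P\times P'$. For a complex $\cB$ on $Q_s$, set
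$$
\Theta(\cB):=\RG\bigl(Z\times Z',(\zeta\times1)^*(1\times\zeta')^!\cB\bigr),\qquad
\Theta'(\cB):=\RG\bigl(Z\times Z',(1\times\zeta')^!(\zeta\times1)^*\cB\bigr).
$$
There are natural maps $\RG_{Z\times Z'}(Q_s,\cB)\to\Theta(\cB)\to\Theta'(\cB)$. By K\"unneth, both $\Theta$ and $\Theta'$ send $\cB_1\boxtimes\cB_2$ to $\RG(Z,\cB_1)\otimes\RG_{Z'}(P'_s,\cB_2)$.

\sssec{}
Let $\cG$ be a complex on $P'$, let $\cH=\cF_X\boxtimes\cG$, and consider the triangle
$$i_s^*\cH\to i_s^*j_{\eta*}\cH_\eta\xrightarrow{\ \partial\ }i_s^!\cH[1].$$
Both $\Theta$ and $\Theta'$ kill the first term, because $\cF_X$ vanishes on $Z$. Both send the second term to $\RG(I,M_X\otimes\RG_{Z'}(P'_s,\Psi\cG))$. We obtain a map
\begin{equation}\label{eq:theta}
\theta:\RG_{Z\times Z'}(Q,\cH)[1]\longrightarrow\Theta(i_s^!\cH)[1]\xleftarrow[\ \partial\ ]{\sim}\RG\bigl(I,M_X\otimes\RG_{Z'}(P'_s,\Psi\cG)\bigr),
\end{equation}
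and using $\Theta'$ instead of $\Theta$ gives the same map. It is natural in $\cF_X$ and $\cG$, and commutes with reduction. If $\cG=\cF_Y^\vee$ for a hypersurface $Y\subseteq P'$ with non-smooth locus $Z'$, the target of $\theta$ is $\mathrm{R}\Hom_I(M_Y,M_X)$.

\ssec{The pencil}\label{ssec:pencil}

\sssec{}
Let $Y=\{g=0\}\subseteq P'$ be as in \ref{hyp}, with $P'$ of relative dimension $N'$. With $\lambda$ the coordinate on $\bP^1$, consider the divisor
$$\tQ:=\{(x,y,\lambda): f(x)=\lambda g(y)\}\subseteq Q\times\bP^1$$
and its projection $\rho:\tQ\to Q$.

Let $\cL$ be the complex on $\bP^1_S$ obtained by extending $\cK(\lambda)$ by zero at $0$ and by direct image at $\infty$. Its direct image on $S$ vanishes: after reduction, this is the homotopy invariance of \'etale cohomology. By proper base change,
\begin{equation}\label{eq:acyclic}
\text{for every $S$-scheme $B$, the direct image of $\lambda^*\cL$ along $B\times\bP^1\to B$ is zero.}
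\end{equation}

\begin{lem}\label{lem:pencil}
There is a canonical isomorphism $\cF_X\boxtimes\cF_Y^\vee\simeq\rho_*\lambda^*\cL[2N']$.
\end{lem}

\begin{proof}
Over $\{f=0\}$, each fiber of $\rho$ is either $\{0\}$ or $\bP^1$, so both sides vanish there. Over $\{f\neq0\}$, the map $\rho$ is an isomorphism and $\lambda^{-1}=g/f$ cuts out a regular divisor. On this open set both sides are the direct image of $\cK(f/g)[2N']$ across that divisor: the left one by smooth base change, the right one by purity.
\end{proof}

\section{The determinant modulo \texorpdfstring{$\ell$}{l}}\label{sec:modl}

In this section we prove Theorem \ref{thmA}(1). The coefficient ring is $\Lambda=\Fl[T]/(T^b)$, for an arbitrary $b\ge1$.

\ssec{The case of a trait}\label{ssec:trait}

\sssec{}
Let $L\subseteq\overline K$ be a Galois extension of $K$ of degree $e\ge2$, with group $G=I/I_L$, uniformizer $\varpi$ and normalized valuation $v$. Let $g\in A[y]$ be the minimal polynomial of $\varpi$, which is Eisenstein. We scale it by a unit so that $g(0)=\pi$. Then
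$$Y:=\Spec\cO_L=\{g=0\}\subseteq P':=\bA^1_S$$
is a hypersurface, with non-smooth locus $Z'=\{0\}$.

\sssec{}
Identify $G$ with the set of roots of $g$ by $\tau\mapsto\tau\varpi$. Two roots $a$, $a'$ lie in the same coset of the ramification group $G_i$ if and only if $v(a-a')\ge i+1$. If $\varphi$ is the Herbrand function, then for each root $a$ and each $i\ge0$
\begin{equation}\label{eq:herbrand}
\sum_{a'}\min\bigl(v(a-a'),\,i+1\bigr)=e\,(1+\varphi(i)),
\end{equation}
see \cite[IV, \S3, Lemma 3]{serre}. Note also that $t(I_L)=e\Zl$.

\begin{prop}\label{prop:trait}
We have $M_Y=V[-1]$ for a free $\Lambda$-module $V$. Each $\sigma\in I_L$ acts on $V^{(r)}$ as the scalar $q^{(1+r)t(\sigma)}$.
\end{prop}

\begin{proof}
\emph{Step 1.} For a root $a$ and $i\ge0$, consider the model $\bA_{a,i}:=\Spec\cO_L[(y-a)/\varpi^i]$ of $\bA^1_L$. Let $\Psi_{a,i}$ be the complex of nearby cycles of $\cF_Y|_{\bA^1_L}$ on this model. Its stalk $(\Psi_{a,i})_0$ at the origin depends only on the coset $aG_i$, and the roots specializing to the origin are those in this coset. So the reduction of this stalk is $(\Fl^{aG_i}/\Fl)[-1]$. Hence
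$$\bigoplus_{aG_i\in G/G_i}(\Psi_{a,i})_0=V_i[-1],$$
where $V_i$ is a free $\Lambda$-module with reduction $\Fl^G/\Fl^{G/G_i}$. We have $V_0[-1]=M_Y$, and $V_i=0$ for large $i$.

The group $I$ permutes the pointed models, so it acts on each $V_i$. The morphisms $\bA_{a,i+1}\to\bA_{a,i}$ induce equivariant maps $V_i\to V_{i+1}$, which reduce to the obvious surjections. The kernel $W_i$ is therefore free, with reduction $\Fl^{G/G_{i+1}}/\Fl^{G/G_i}$. This representation is purely of slope $\varphi(i)$. Since $\varphi$ is strictly increasing, the $W_i$ are the slope components of $V=V_0$.

\emph{Step 2.} The morphism $\bA_{a,i+1}\to\bA_{a,i}$ contracts the special fiber $\bA^1_k$ to the origin, so it induces a map
$$(\Psi_{a,i})_0\to\RG(\bA^1_k,\Psi_{a,i+1}).$$
This is an isomorphism, because its reduction is the identity of $(\Fl^{aG_i}/\Fl)[-1]$. Let $u:O\to\bA^1_k$ be the complement of the specializations of the roots in $aG_i$. Under the isomorphism above, $V_i\to V_{i+1}$ is restriction to the points outside $O$. Thus $W_i$ is a quotient of the sum over the cosets of the groups $H^1(\bA^1_k,u_!u^*\Psi_{a,i+1})$.

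By \eqref{eq:herbrand}, near $O$ the function $g$ is $\varpi^{e(1+\varphi(i))}$ times a unit. The model is smooth over $\cO_L$, so $I_L$ acts trivially on the nearby cycles of the Kummer sheaf of that unit. As $\varpi^e/\pi$ is a unit of $\cO_L$, each $\sigma\in I_L$ acts on $u^*\Psi_{a,i+1}$, and hence on $W_i$, as $q^{(1+\varphi(i))t(\sigma)}$.
\end{proof}

\ssec{Correspondences extend to the deformation}

\sssec{}
We keep $Y$ as above, so that $Q=P\times\bA^1$, and put
$$C(\Lambda):=\RG_{Z\times\{0\}}(Q,\cF_X\boxtimes\cF_Y^\vee).$$
Through $\theta$, a class in $H^m(C(\Lambda))$ induces an $I$-equivariant $\Lambda$-linear map $V\to H^m(M_X)$. The next statement is the heart of the proof.

\begin{prop}\label{prop:rigid}
The reduction map $H^m(C(\Lambda))\to H^m(C(\Fl))$ is surjective for all $m$.
\end{prop}

\begin{proof}
\emph{Step 1.} We locate the closed set $\Sigma$ of non-regular points of $\tQ$. The generic fiber of $\tQ$ is smooth, and $\rho$ is an isomorphism away from $X\times Y$. So consider a closed point $(x,0,\lambda)$ with $x\in X_s$, and let $\fm$ be its maximal ideal in $Q\times\bP^1$. Modulo $\fm^2$ we have $g\equiv\pi$. Hence the equation of $\tQ$ is congruent to $f-\lambda\pi$, or to $\pi$ if $\lambda=\infty$.

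If $x\notin Z$, then $f$ and $\pi$ are linearly independent in $\fm/\fm^2$, and the point is regular. If $x\in Z$, then $f\equiv a(x)\pi$ for some $a(x)\in k$, and $a(x)\ne0$ \emph{because $X$ is regular}. In this case the point lies in $\Sigma$ exactly when $\lambda=a(x)$. Thus $\Sigma$ is closed in $Z\times\{0\}\times\bP^1$ and contained in $Z\times\{0\}\times\Gm$. Since $\Sigma$ is proper, $\lambda$ is locally constant on it. Therefore $\cK(\lambda)|_\Sigma\simeq\Lambda$.

\emph{Step 2.} Let $\iota:\tQ\to Q\times\bP^1$ be the inclusion. The class of this divisor gives a natural map $\iota^*\to\iota^![2]$. Complete it to a triangle
$$\iota^*\lambda^*\cL\to\iota^!\lambda^*\cL[2]\to\cC .$$
The complex $\lambda^*\cL$ is built by shifts and extensions from the constant sheaves $\Fl$ on $Q\times\bP^1$, $Q\times\{0\}$ and $Q\times\{\infty\}$. The last two schemes meet $\tQ$ in the regular divisors $X\times\bA^1$ and $P\times Y$. By purity, $\cC$ is supported on $\Sigma$. Near $\Sigma$, the complex $\lambda^*\cL$ is the local system $\cK(\lambda)$. By Step 1 we get
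$$\cC\simeq\cC_0\otimes_{\Fl}\cK(\lambda)|_\Sigma\simeq\cC_0\otimes_{\Fl}\Lambda,$$
where $\cC_0$ is the cone of $\Fl\to\iota^!\Fl[2]$.

\emph{Step 3.} Take cohomology of the triangle with supports in $Z\times\{0\}\times\bP^1$. The first term gives $C(\Lambda)[-2]$, by Lemma \ref{lem:pencil}. The second gives zero, by \eqref{eq:acyclic}. So $C(\Lambda)\simeq\RG(\Sigma,\cC_0)[1]\otimes_{\Fl}\Lambda$ is a sum of shifts of free $\Lambda$-modules. Its cohomology therefore surjects onto that of its reduction $C(\Fl)$.
\end{proof}

\ssec{There are enough correspondences}

\begin{lem}\label{lem:enough}
Let $\Lambda=\Fl$. For a suitable $L$, every element of every $H^m(M_X)$ lies in the image of a map $V\to H^m(M_X)$ induced by a class in $H^m(C(\Fl))$.
\end{lem}

\begin{proof}
Let $\overline S$ be the normalization of $S$ in $\overline K$. On $P\times\overline S$ we have $i_s^!\cF_X[1]=\Phi\cF_X$, by the definition of vanishing cycles, and this complex is supported on $Z$. Hence
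$$H^m(M_X)=H^{m+1}_Z(P\times\overline S,\cF_X)=\varinjlim_L H^{m+1}_Z(P_{\cO_L},\cF_X).$$
As $H^*(M_X)$ is finite, all its elements come from one finite extension $L_0$. We take $L\supseteq L_0$ Galois over $K$, with $[L:L_0]$ divisible by $\ell$.

Purity gives a triangle $(\Fl)_Y\to\Fl[2]\to\cF_Y^\vee$ on $\bA^1_S$, and hence an exact sequence
$$H^m(C(\Fl))\to H_Z^{m+1}(P\times Y,\cF_X)\to H^{m+3}_{Z\times\{0\}}(P\times\bA^1,\cF_X)=H^{m+1}_Z(P,\cF_X).$$
The second arrow is the trace map of the finite flat morphism $P\times Y\to P$. It kills the classes that come from $L_0$, since pullback followed by trace for $L/L_0$ is multiplication by $[L:L_0]$. So any $\xi\in H^m(M_X)$ is represented by a class $\xi_L$ in the middle group which lifts to some $\tilde\xi\in H^m(C(\Fl))$.

For $\cG=(\Fl)_Y$, the map $\theta$ sends $\xi_L$ to the element of $H^m(M_X)\otimes\Fl^{Y(\overline K)}$ whose components are the pullbacks of $\xi_L$ along the maps $\overline S\to Y$. Its component at the root $\varpi$ is $\xi$. Let $v_0\in V$ be the element given by the linear form
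$$V^\vee=H^{-1}_{\{0\}}(\bA^1_k,\Psi\cF^\vee_Y)\to\Fl^{Y(\overline K)}\to\Fl,$$
where the first arrow comes from the triangle and the second is evaluation at $\varpi$. By naturality of $\theta$ in $\cG$, the map induced by $\tilde\xi$ sends $v_0$ to $\pm\xi$.
\end{proof}

\ssec{Proof of Theorem \ref{thmA}(1)}

\sssec{}
Choose $L$ as in Lemma \ref{lem:enough}; it does not depend on $b$. By that lemma and Proposition \ref{prop:rigid}, for each $m$ there is an equivariant map $V^{\oplus d}\to H^m(M_X)$ whose composition with $H^m(M_X)\to H^m(M_X\otimes_\Lambda\Fl)$ is surjective.

Represent $M_X$, as a complex of $\Lambda$-modules, by a finite free complex whose differential is zero modulo $T$. By Nakayama's lemma, cocycles representing classes in the image of $V^{\oplus d}$ generate its $m$-th term. So the differential vanishes. Thus $H^m(M_X)$ is free, its reduction is $H^m(M_X\otimes_\Lambda\Fl)$, and it is a quotient of $V^{\oplus d}$.

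\sssec{}
By Proposition \ref{prop:trait}, each $\sigma\in I_L$ acts on the free module $H^m(M_X)^{(r)}$ as the scalar $q^{(1+r)t(\sigma)}$. In view of \eqref{eq:red},
$$\det(\sigma\mid M_X)=q^{\,t(\sigma)\dimtot(M_X\otimes_\Lambda\Fl)}=q^{-t(\sigma)\dimtot\Phi_X}.$$
This holds for every $b$, which proves the assertion. \qed

\section{The logarithmic derivative}\label{sec:der}

In this section we prove Theorem \ref{thmA}(2). The coefficient ring $\Lambda$ is arbitrary, and we write $\cF$, $M$ for $\cF_X$, $M_X$. The signs denoted $\pm$ depend only on $N$ and will be absorbed in $\alpha$.

\ssec{The derivative is a trace}

\sssec{}
Let $\Lambda[\varepsilon]$ be the ring of dual numbers. The Kummer sheaf of $f$ over $\Lambda[\varepsilon]$ with monodromy $1+\varepsilon$ is an extension of $\Lambda$ by $\Lambda$. Denote its class by $[f]\in H^1(P\smallsetminus X,\Lambda)$. Multiplication by $[f]$ is a map $\cF\to\cF[1]$, which induces
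$$\kappa\in\Hom_I(M,M[1])=H^1(I,M\otimes M^\vee).$$
Its trace lies in $H^1(I,\Lambda)=\Hom(I,\Lambda)=\Lambda\cdot t$.

\begin{lem}\label{lem:der}
We have $(1+T)\frac{d}{dT}\log D_X(\sigma)=\pm\Tr(\kappa)(\sigma)$ in $\Lambda$.
\end{lem}

\begin{proof}
Make $\Lambda[\varepsilon]$ a coefficient ring by $1+T\mapsto q(1+\varepsilon)$, and let $M_\varepsilon$ be the corresponding complex. It is an extension of $M$ by $M$ with class $\kappa$. Represent it as in \ref{sssec:det} and choose bases. In degree $m$, the matrix of $\sigma$ has the form $(1+\varepsilon a_m(\sigma))\sigma_m$, where $a_m(\sigma)$ and $\sigma_m$ have entries in $\Lambda$. The $a_m$ form the component in $C^1(I,\mathrm{End}^0(M))$ of a cocycle representing $\pm\kappa$, and only this component contributes to the trace. So
$$\det(\sigma\mid M_\varepsilon)=\det(\sigma\mid M)\Bigl(1+\varepsilon\sum_m(-1)^m\Tr a_m(\sigma)\Bigr)=\det(\sigma\mid M)\bigl(1\pm\varepsilon\Tr(\kappa)(\sigma)\bigr).$$
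By Taylor's formula, the left-hand side is the image of $D_X(\sigma)+\varepsilon(1+T)\frac{d}{dT}D_X(\sigma)$.
\end{proof}

\ssec{The trace is a boundary}

\sssec{}
We apply Sections \ref{ssec:corr} and \ref{ssec:pencil} with $Y=X$. Thus $Q=P\times P$ and $\cH=\cF\boxtimes\cF^\vee=\rho_*\lambda^*\cL[2N]$. The diagonal $\delta:P\to Q$ lifts to the section $o:x\mapsto(x,x,1)$ of the first projection $\tQ\to P$. Along $o$, the differential of $\lambda f(y)-f(x)$ with respect to $(y,\lambda)$ is $(df,f)=j^1f$. So over $P^*:=P\smallsetminus Z$, the projection $\tQ\to P$ is smooth of relative dimension $N$ along $o$.

Near $o$, the complex $\lambda^*\cL$ is a local system, trivialized on $o$. The Thom class of $o$ therefore gives a class
$$c\in H^0(P^*,\delta^!\cH).$$
Away from $X$, this is the cycle class of the diagonal.

\sssec{}
Define $\beta\in H^{2N+1}(P^*,\Lambda)$ to be the image of $c$ under
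\begin{equation}\label{eq:beta}
\delta^!\cH\to\delta^*\cH=j_!\Lambda[2N]\xrightarrow{\ [f]\ }j_!\Lambda[2N+1]\to\Lambda[2N+1].
\end{equation}
It has a boundary $\partial\beta\in H^{2N+2}_Z(P,\Lambda)$.

\begin{prop}\label{prop:trace}
We have $\Tr(\kappa)=\pm\deg(\partial\beta)\cdot t$.
\end{prop}

\begin{proof}
Let $\gamma\in H^1_{Z\times Z}(Q,\cH)$ be the image of the boundary $\partial c\in H^1_Z(P,\delta^!\cH)$.

\emph{Step 1.} We show that $\theta(\gamma)=\pm\id_M$. Let $\cB$ be a complex on a smooth variety of dimension $N$, with dual $\cB^\vee$. Recall from \cite[III, \S3]{sga5} that a class $a:\Lambda\to\delta^!(\cB\boxtimes\cB^\vee)$ acts on $\cB$ by
$$a_\sharp:\cB\xrightarrow{\ a\ }\delta^!\bigl((\cB\boxtimes\cB^\vee)\otimes\pr_2^*\cB\bigr)\to\delta^!\pr_1^*\cB[2N]\simeq\cB .$$
The middle arrow is the pairing, and the last one is integration along $\pr_1$. For the restriction $c_\eta$ of $c$ to the generic fiber, $(c_\eta)_\sharp$ is an endomorphism of the sheaf $\cF_\eta$. It is the identity away from $X$, hence everywhere.

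View $c_\eta$ as a class in $H^0(P,\delta^!j_{\eta*}\cH_\eta)$ and restrict it to the special fiber. This gives
$$\Psi c\in H^0(P_s,\delta^!i_s^*j_{\eta*}\cH_\eta)=\Hom_I\bigl(\Lambda,\delta^!(\Psi\cF\boxtimes\Psi\cF^\vee)\bigr).$$
The three arrows defining $a_\sharp$ are compatible with $\Psi$, so $(\Psi c)_\sharp$ is the identity of $\Psi\cF$ in the $I$-equivariant derived category. The diagonal meets $Z\times P_s$ inside $Z\times Z$. Hence restricting $\Psi c$ to $Z\times P_s$ gives an element of
$$H^0\Theta'(i_s^*j_{\eta*}\cH_\eta)=H^0(I,M\otimes M^\vee).$$
This element acts on $M$ by pulling back along $\pr_2$, pairing with $\Psi c$ and integrating along $\pr_1$. That is, it equals $\RG(Z,(\Psi c)_\sharp)=\id_M$.

Finally, $\partial\Psi c\in H^1_{P_s}(P,\delta^!\cH)$ is the boundary of $c_\eta$. Since $c$ extends $c_\eta$ to $P^*$, this boundary is the image of $\partial c$. So $\gamma$ and $\pm\id_M$ have the same image in $H^1\Theta'(i_s^!\cH)$, as required by \eqref{eq:theta}.

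\emph{Step 2.} Let $\ev:\cH\to\delta_*\Lambda[2N]$ be adjoint to the pairing. We show that
$$\Tr\theta(\gamma')=\pm\deg(\ev\gamma')\cdot t\qquad\text{for all }\gamma'\in H^2_{Z\times Z}(Q,\cH).$$
Both $\RG_{Z\times Z}$ and $\Theta$ send a complex $\delta_*\cB$ on $Q_s$ to $\RG_Z(P_s,\cB)$. Applying $\ev$, and then the trace map of $P/S$, to the arrow $\partial$ in \eqref{eq:theta} gives a commutative diagram
$$
\begin{array}{ccccc}
H^1(I,M\otimes M^\vee)&\longrightarrow&H^1\bigl(I,\RG_Z(P_s,\Lambda[2N])\bigr)&\longrightarrow&H^1(I,\Lambda)\\[2pt]
\downarrow{\scriptstyle\partial}&&\downarrow{\scriptstyle\partial}&&\downarrow{\scriptstyle\partial}\\[2pt]
H^2\Theta(i_s^!\cH)&\longrightarrow&H^{2N+2}_Z(P,\Lambda)&\xrightarrow{\deg}&H^2_s(S,\Lambda).
\end{array}
$$
The top row is induced by the duality pairing of $M$ with $M^\vee$, so it is $\Tr$. The image of $\theta(\gamma')$ in the middle of the bottom row is $\ev\gamma'$. The right vertical arrow is an isomorphism sending $t$ to $\pm1$. This proves the claim.

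\emph{Step 3.} Let $\gamma'$ be the image of $\gamma$ under $[f]\boxtimes\id:\cH\to\cH[1]$. By Step 1 and the naturality of $\theta$, we have $\theta(\gamma')=\pm\kappa$. By \eqref{eq:beta}, we have $\ev\gamma'=\pm\partial\beta$. Now apply Step 2.
\end{proof}

\ssec{The boundary is an Euler class}

\begin{prop}\label{prop:euler}
There is $\alpha\in\Lambda$, depending only on $S$, $N$ and $\Lambda$, such that $\partial\beta=\alpha\cdot\eu(j^1f)$.
\end{prop}

\begin{proof}
We show that $\beta$ depends only on the first jet of $f$.

\emph{Step 1.} A \emph{datum} over an $S$-scheme $B$ consists of
\begin{itemize}
\item a smooth separated $B$-scheme $W$ of relative dimension $N+1$;
\item a closed $B$-immersion $\nu:\bA^1_B\to W$, where $\bA^1$ has coordinate $w=\lambda-1$;
\item functions $f$ on $B$ and $h$ on $W$ such that $h\circ\nu=fw$.
\end{itemize}
Let $o$ be the section $\nu(0)$, and let $B^*\subseteq B$ be the open set where the relative differential $dh|_o$ is nonzero. Over $B^*$, the scheme $\{h=0\}$ is smooth of relative dimension $N$ along $o$, so $o$ has a Thom class in it. Pull this class back along $\nu$ to
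$$\Gamma:=\{f\cdot(\lambda-1)=0\}\subseteq B^*\times\bP^1.$$
The result is supported on $\{\lambda=1\}$, where $\cL$ is trivialized, so it defines a class in $H^{2N}(\Gamma,\lambda^*\cL)$. By \eqref{eq:acyclic}, this group is $H^{2N}(B^*,j_!\Lambda)$, with $j$ the inclusion of $\{f\ne0\}$. Multiplying by $[f]$ and applying $j_!\Lambda\to\Lambda$, we obtain a class in $H^{2N+1}(B^*,\Lambda)$.

This construction commutes with arbitrary base change in $B$. It gives $\beta$ for the datum
$$B=P,\qquad W=P\times P\times\bA^1,\qquad \nu(x,w)=(x,x,1+w),\qquad h=\lambda f(y)-f(x),$$
because in this case $\Gamma=\rho^{-1}(\delta(P^*))$.

\emph{Step 2.} Deform this $W$ to the normal bundle $E=T_{P/S}\oplus\cO$ of $o$. The deformation space is smooth over $P\times\bA^1$; let $\tau$ be the coordinate on the last factor. The deformation of $\bA^1_P$ along $\{w=0\}$ is an affine line with coordinate $w/\tau$, and $\nu$ embeds it in the deformation of $W$. Together with the functions $f$ and $h/\tau$, this is a datum over $P\times\bA^1$, whose open set is $P^*\times\bA^1$.

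By homotopy invariance, the fibers at $\tau=1$ and $\tau=0$ give the same class. So $\beta$ is also the class of the \emph{linear} datum in which $W=E$, the map $\nu$ is the inclusion of $\cO$, and $h$ is the linear form $j^1f$.

\emph{Step 3.} Let $B$ be the total space of $E^\vee$. Over $B$ there is a tautological linear datum: $W=E\times_PB$, the function $h$ is the tautological linear form, and $f=h(\nu(1))$. Its pullback along $j^1f:P\to B$ is the linear datum of Step 2. Here $B^*$ is the complement of the zero section. By the Thom isomorphism, the boundary of the tautological class is $\alpha$ times the Thom class of $E^\vee$, for some $\alpha\in H^0(P,\Lambda)$.

Locally on $P$, the pair $(E,\nu)$ is pulled back from $\cO_S^{N+1}$ with its last basis vector. So $\alpha$ is the constant attached to this pair over $S$. Pulling back along $j^1f$ concludes the proof.
\end{proof}

\sssec{}
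Theorem \ref{thmA}(2) follows by combining Lemma \ref{lem:der}, Proposition \ref{prop:trace}, Proposition \ref{prop:euler} and Lemma \ref{lem:mu}. \qed

\section{The conductor formulas}\label{sec:end}

In this section we deduce the remaining statements of the introduction.

\ssec{Principal hypersurfaces and the Deligne--Milnor formula}\label{ssec:principal}

\sssec{}
Let $X_0\subseteq\bA^N_S$ be the hypersurface
$$\textstyle\sum_i x_iy_i=\pi\quad(N\text{ even}),\qquad\qquad \sum_i x_iy_i+z^2+\pi z=\pi\quad(N\text{ odd}).$$
It is regular, and it is smooth over $S$ except at one ordinary quadratic point. By Deligne's theorem for such points \cite[XVI, \S1]{sga7} and Lemma \ref{lem:mu},
$$\mu(X_0)=(-1)^n\dimtot\Phi_{X_0}>0 .$$

\sssec{}
Let $X$ be a principal hypersurface. By Theorem \ref{thmA}(2), the power series
$$D_X(\sigma)^{\mu(X_0)}\,D_{X_0}(\sigma)^{-\mu(X)}\in\Zl[[T]]^\times$$
has zero logarithmic derivative in every finite quotient of $\Zl[[T]]$. So it is constant. Choose $\sigma$ with $t(\sigma)\ne0$ to which Theorem \ref{thmA}(1) applies for both $X$ and $X_0$. Then this series is congruent modulo $\ell$ to $(1+T)^a$, where
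$$a=t(\sigma)\bigl(\mu(X)\dimtot\Phi_{X_0}-\mu(X_0)\dimtot\Phi_X\bigr)\in\Zl .$$
If $a=\ell^iu$ with $u$ a unit, then $(1+T)^a=1+uT^{\ell^i}+\cdots$ is not constant in $\Fl[[T]]$. Hence $a=0$, which is \eqref{BCF} for $X$. \qed

\sssec{}
Now let $X$ be as in \ref{hyp}, with $Z=\{x\}$. Both sides of \eqref{DM} are local at $x$, so we may embed $X$ in an affine space over $S$. Since $X$ is regular, its ideal at $x$ is generated by elements $f_1,\dots,f_c$ that are linearly independent in $\fm_x/\fm_x^2$. Some $c-1$ of them remain independent modulo $\pi$. Near $x$, these cut out a smooth $S$-scheme in which $X$ is a principal hypersurface. So \eqref{BCF} holds for $X$, and by Lemma \ref{lem:mu} this is the Deligne--Milnor formula. \qed

\ssec{Proof of Theorem \ref{thmB}}

Here $A=k[[\pi]]$. It suffices to show that every $X$ as in \ref{hyp} is a principal hypersurface.

\sssec{}
View $A$ as a $k[w]$-algebra by $w\mapsto\pi$. This homomorphism is regular, so $A$ is a filtered colimit of smooth $k[w]$-algebras by N\'eron--Popescu desingularization \cite[Tag 07GC]{stacks}. Hence $X=X_R\otimes_RA$ for a smooth $k[w]$-algebra $R$ and a flat separated $R$-scheme $X_R$ of finite type. After localizing $R$, choose \'etale coordinates $w,b_1,\dots,b_r$ on $\Spec R$. Subtracting linear polynomials in $w$, we may assume that the image $a_i(\pi)\in A$ of $b_i$ lies in $\pi^2A$.

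\sssec{}
The ring $R':=(R\otimes_kA)/(b_i-a_i(\pi))_i$ is \'etale over $A[w]$. So $\Spec R'/(w-\pi)$ is \'etale over $S$, and the map $R\to A$ gives it a section. Remove its other components from $\Spec R'$, and let $P$ be the pullback of $X_R$ to the resulting open set. Then $P$ is flat over $S$, and $X$ is the Cartier divisor $\{w=\pi\}$ in $P$. It remains to see that $P$ is smooth along $X$. Along $X_\eta$ this follows from the smoothness of $X_\eta$.

\sssec{}
Let $x$ be a closed point of $X_s$. The regular ring $\widehat\cO_{X,x}$ is the quotient of $\widehat\cO_{X_R,x}$ by the elements $b_i-a_i(w)$, which form a regular sequence by flatness. So $\widehat\cO_{X_R,x}$ is regular, and these elements are part of a regular system of parameters. The same is then true of the $b_i$, since $a_i(w)\in\fm_x^2$. But near $x$, the $b_i$ cut out $P_s$ in $X_R$. Thus $P_s$ is regular at $x$, and $P\to S$ is smooth at $x$. \qed

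\ssec{Proof of Theorem \ref{thmC}}\label{ssec:linebundle}

Now $f$ is only a section of $\cO(X)$, so $\cK(f)$ need not exist on $P\smallsetminus X$. It does exist on a gerbe over $P$, and the regularity of $X$ splits this gerbe over $Z$. This is enough to carry over the proof of Theorem \ref{thmA}.

\sssec{}\label{sssec:gerbe}
Given $\Lambda$, choose a power $d$ of $\ell$ with $q^d=1$ and $d\Lambda=0$. Let $\cP\to P$ be the gerbe of $d$-th roots of the line bundle $\cO(X)$; it is \'etale over $P$. On $\cP$, the $d$-th roots of $f$ form a $\mu_d$-torsor away from $X$. This defines $\cK(f)$, $\cF_X$, $\cF_X^\vee$ and $[f]$.

In Section \ref{ssec:pencil}, $\lambda$ becomes the fiber coordinate of the line bundle $\cO(X)\boxtimes\cO(-Y)$, and $Q\times\bP^1$ becomes its projective completion. Over the product of the two gerbes, the $d$-th roots of $\lambda$ define $\lambda^*\cL$. For the trait $Y$ of Section \ref{sec:modl}, no gerbe is needed on the second factor.

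\sssec{}
The computation of $\Sigma$ in Step 1 of Proposition \ref{prop:rigid} is local. It shows that $\Sigma$ is proper over $Z$ and has exactly one point over each closed point of $Z$. This point is independent of $L$ and has $\lambda\ne0,\infty$. So $\Sigma\to Z$ is a universal homeomorphism, and $\lambda$ trivializes $\cO(X)$ on $\Sigma$. This trivialization gives a section of the gerbe over $\Sigma$. By topological invariance of the \'etale site, it descends to a lift
$$\zeta:Z\to\cP_s$$
of the inclusion of $Z$, compatibly with increasing $d$. By construction, $\cK(\lambda)|_\Sigma$ becomes constant after pullback along $\zeta$.

\sssec{}
We now read $\RG(Z,-)$ as $\RG(Z,\zeta^*-)$ and $\RG_Z(-)$ as $\RG(Z,\zeta^!-)$, and likewise on products. As $\zeta$ is an \'etale map followed by a closed immersion, there is still a natural map $\zeta^!\to\zeta^*$. This defines $M_X$, $D_X(\sigma)$, $\Theta$, $\Theta'$ and $\theta$. Nothing changes for complexes pulled back from $P$, so \eqref{eq:red} and the map $\deg$ are as before.

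The isomorphisms of sheaves that we used, namely purity, \eqref{eq:acyclic}, Lemma \ref{lem:pencil} and the compatibilities of $\Psi$, can be checked \'etale locally on $P$ and $P'$. So they remain valid. Global duality and the K\"unneth formula for $\RG$ are applied only on the proper schemes $Z$ and $Z\times Z'$. There are three further adjustments.
\begin{itemize}
\item In Proposition \ref{prop:rigid}, the constancy of $\cK(\lambda)|_\Sigma$ now comes from the definition of $\zeta$.
\item In Proposition \ref{prop:trace}, $\delta$ is the diagonal of $\cP$. It is a finite \'etale map followed by a closed immersion, so $\delta^!\to\delta^*$ is defined. Along $\delta$, the bundle $\cO(X)\boxtimes\cO(-X)$ and its $d$-th root are canonically trivial, so $c$ and $\beta$ are defined on $\cP$ away from $Z$. The class $\gamma$ is obtained by pulling $\partial c$ back to $Z$ and pushing it forward along the diagonal of $Z$. In Step 2, the pullback of $\delta$ to $Z\times Z$ is $Z\times\mu_d$. Thus $\Theta(\delta_*\cB)$ and $\RG_{Z\times Z}(\delta_*\cB)$ are sums of copies of $\RG_Z(\cB)$ indexed by $\mu_d$, and we follow $\ev$ by the projection onto the copy indexed by $1$.
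\item In Proposition \ref{prop:euler}, the base $B$ may be a Deligne--Mumford stack, and $f$, $h$ take values in a line bundle on $B$ equipped with a $d$-th root. For $B=\cP$, we take for $W$ the total space of $\cO(X)\boxtimes\cO(-X)$ over $\cP\times P$. Then $dh|_o$ is the section $j^1f$ of the jet bundle $E^\vee(X)$, which replaces $E^\vee$ in Step 3. The constant $\alpha$ is computed \'etale locally, so it is unchanged.
\end{itemize}

\sssec{}
With these adjustments, Sections \ref{sec:modl} and \ref{sec:der} prove Theorem \ref{thmA} for every hypersurface. The comparison with $X_0$ in Section \ref{ssec:principal} then gives Theorem \ref{thmC}. \qed

\end{document}
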